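# Sharp instability thresholds for nontrivial phase waves of a repulsive Bose-Einstein condensate in a periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the nontrivial phase elliptic solutions of the defocusing nonlinear Schrödinger (NLS) equation with the potential $-V_0\,\mathrm{sn}^2(x,k)$. Sun, Li, Liu and Kevrekidis found numerically that these waves show modulational, isola and high-frequency instabilities. We prove the following. (i) For every modulus $k\in[0,1)$, every offset and every $V_0>0$, the wave is unstable exactly when a scalar Hill operator has a negative antiperiodic eigenvalue. In particular, there is no window of stability between the integrable case and the period-doubling threshold. (ii) The isola, modulational and period-doubling thresholds are given by variational formulas and always occur in the same order. (iii) For $k>0$, every nontrivial phase wave of the integrable equation acquires a high-frequency instability, with growth rate of order $|V_0|^{1/2}$, when $V_0$ becomes negative. The main tool is a simplicity theorem for Bloch eigenvalues. It is obtained by continuing the linearized equation to a line in the complex plane on which the flow is subsonic.

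## I. Background and Motivation

A condensate flowing through an optical lattice can be dynamically unstable even when the interaction is repulsive [1,2]. Computations for the lowest band indicate that the instability starts with a doubling of the period [2,3]. Its long-wave part has a hydrodynamic description [4].

Bronski, Carr, Deconinck, Kutz and Promislow [5] constructed exact solutions for an elliptic potential. They settled the stability of several trivial phase families, but treated the current-carrying (nontrivial phase) waves only numerically. The instability criterion of Bronski and Rapti [6] also concerns real profiles. When the potential is absent, Bottman, Deconinck and Nivala [7] used integrability to show that all elliptic solutions are spectrally stable.

The work closest to ours is that of Sun, Li, Liu and Kevrekidis [8], who computed spectra of the nontrivial phase waves by Hill's method. Besides the modulational instability (MI), they found an isola instability detached from the origin, and high-frequency bubbles like those of Stokes waves [9]. They also located transitions among these along several curves in parameter space. To our knowledge, these findings have not been proved.

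Here we decide stability in the whole region $V_0>0$ and prove that all three instabilities occur. The main difficulty is the range in which the energy has two negative directions on perturbations of doubled period. Eigenvalue counts are inconclusive there, since the stable integrable waves also have two such directions. We show that a collision of eigenvalues is forced, and that the colliding eigenvalues cannot pass through each other.

## II. Mathematical Formulation and Main Results

Consider

$$i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi-V_0\,\mathrm{sn}^2(x,k)\,\psi,\qquad 0\le k<1. \tag{1}$$

The period of the potential is $L=2K(k)$, and $\langle\cdot\rangle$ denotes the mean over a period. Let $A=V_0+k^2>0$, $B>0$ and $b=B/A$. The solution of [5,8] with density $A\,\mathrm{sn}^2+B$ is

$$\psi=\sqrt A\,\varphi\, e^{-i\omega t},\qquad \varphi=\sqrt R\,e^{i\theta},\qquad R=b+\mathrm{sn}^2x,\qquad \theta=\gamma\int_0^x\frac{dx}{R}. \tag{2}$$

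Here $\gamma=\sqrt{b(1+b)(1+k^2b)}$ and $\omega=B+\frac12(1+k^2+k^2b)$, and the current is $c=A\gamma$. The profile satisfies

$$\frac{(\sqrt R)''}{\sqrt R}=\frac{\gamma^2}{R^2}+2k^2R-(1+k^2+3k^2b). \tag{3}$$

We keep $(k,b)$ fixed and vary $A$, so that $\varphi$ does not change.

Adding a small perturbation $(ue^{\lambda t}+\bar ve^{\bar\lambda t})e^{-i\omega t}$, with $\lambda=-i\Omega$, gives

$$\Omega u=hu+A\varphi f,\qquad -\Omega v=hv+A\bar\varphi f,\qquad f=\bar\varphi u+\varphi v. \tag{4}$$

The operator $h=\frac12(-\partial_x^2+2k^2\mathrm{sn}^2x-1-k^2-k^2b)$ annihilates $\varphi$. An eigenfunction has Floquet exponent $\mu$ if $u/\varphi$ and $v/\bar\varphi$ are multiplied by $e^{i\mu L}$ over a period. By the symmetry $(\mu,\Omega)\mapsto(-\mu,-\bar\Omega)$, it suffices to take $0\le\mu\le\mu_B:=\pi/(2K)$. The wave is *unstable* if some eigenvalue has $\mathrm{Re}\,\lambda>0$, and *stable* otherwise. MI means that such eigenvalues tend to $0$ as $\mu\to0$.

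Put $w=\gamma/R^2$ and $J=\langle 1/R\rangle$, and define

$$Mf=-\frac1{4R}\Big(R\Big(\frac fR\Big)'\Big)'-\frac{\gamma^2}{R^3}f,\qquad m[f]=\langle\bar f\,Mf\rangle,\qquad m_*[f]=m[f]+\frac{|\langle wf\rangle|^2}{J}.$$

Let $A_+\ge A_-$ be the two largest $L$-antiperiodic eigenvalues of $-M$. Taking minima over $L$-periodic $f\in H^1$ with $\langle|f|^2\rangle=1$, set

$$A_1=-\min_{\langle f\rangle=0}m_*[f],\qquad A_2=-\min m_*[f],\qquad A_3=-\min_{\langle f\rangle=0}m[f]. \tag{5}$$

These five numbers depend only on $(k,b)$.

**Theorem 1.** *Let $0\le k<1$, $B>0$ and $V_0>0$. Then $k^2<A_-<A_+$, and the wave (2) is unstable if and only if $A<A_+$. Equivalently, it is unstable if and only if the Hill operator*

$$4\sqrt R\,(A+M)\sqrt R=-\partial_x^2+(2k^2+4A)R-\frac{3\gamma^2}{R^2}-(1+k^2+3k^2b) \tag{6}$$

*has a negative antiperiodic eigenvalue.*

The substance of Theorem 1 is the instability on the entire interval $k^2<A<A_+$, with no smallness assumption and no exceptional values.

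**Theorem 2.** *Under the same assumptions,*

$$k^2<A_1<A_2<A_3<A_+\quad(k>0),\qquad 0=A_1=A_2<A_3<A_+\quad(k=0).$$

*(a) There is an unstable eigenvalue with $\mu=0$ if and only if $A<A_1$. It is unique and real.*

*(b) For $A\notin\{A_1,A_2,A_3\}$, MI occurs if and only if $A_2<A<A_3$.*

*(c) If $A_-<A<A_+$, there is a real unstable eigenvalue with $\mu=\mu_B$. If also $A\notin\{A_1\}\cup[A_2,A_3]$, the unstable spectrum lies at a positive distance from the origin.*

*(d) For each $k>0$, the interval $A_-<A<A_1$ is nonempty when $b$ is small.*

In the interval of (d), the unstable spectrum is detached from the origin and contains real eigenvalues with both $\mu=0$ and $\mu=\mu_B$. This is the isola instability of [8]. The transitions labeled $k_e$ and $k_g$ there correspond to $A=A_2$ and $A=A_1$.

**Theorem 3.** *Fix $0<k<1$ and $b>0$. For all sufficiently small $V_0<0$, the wave has no MI but is unstable. More precisely, there are $\mu_0>0$ and $\lambda_0$, with $\mathrm{Re}\,\lambda_0>0$ and $\mathrm{Im}\,\lambda_0\neq0$, such that*

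$$\lambda=(\lambda_0+o(1))\,|V_0|^{1/2}\quad\text{is an eigenvalue for}\quad \mu=\mu_0|V_0|^{1/2}.$$

This is a periodic counterpart of the instability of black solitons in weak potentials of either sign [10].

For $k=0$, the shift $x\mapsto x+\pi/2$ sends $(V_0,B)$ to $(-V_0,B+V_0)$. Theorems 1 and 2 therefore cover both signs of $V_0$ for a standing light wave.

## III. Analytical Technique: The Amplitude as an Eigenvalue

### A. Setup

Write $u=\varphi\,(f/2R+i\vartheta)$ and $v=\bar\varphi\,(f/2R-i\vartheta)$, and let $j=R\vartheta'+\gamma f/R$. Then (4) becomes

$$i\Omega f=j',\qquad i\Omega\vartheta=(A+M)f+wj. \tag{7}$$

This system is Hamiltonian. Its energy and Krein form are

$$\mathcal H=A\langle|f|^2\rangle+m[f]+\Big\langle\frac{|j|^2}{R}\Big\rangle=\langle\bar uhu+\bar vhv\rangle+A\langle|f|^2\rangle,$$

$$\mathcal N=2\,\mathrm{Im}\langle f\bar\vartheta\rangle=\langle|u|^2-|v|^2\rangle.$$

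Every eigenfunction satisfies $\mathcal H=\Omega\mathcal N$, so unstable ones have $\mathcal H=\mathcal N=0$. With $\varpi=i\Omega\vartheta$ we obtain the fourth-order system

$$(A+M)f+wj=\varpi,\qquad j'=i\Omega f,\qquad \varpi'=i\Omega y,\qquad y:=\frac jR-wf. \tag{8}$$

For $\mu>0$, define $P_\mu e^{iqx}=(\mu/q)e^{iqx}$ for $q\in\mu+\frac{2\pi}L\mathbb Z$. Let $P_0f=\langle f\rangle$. Each $P_\mu$ is self-adjoint, with norm $1$. For $\mu>0$ and $\Omega=s\mu$, the two first-order equations in (8) say that

$$j=sP_\mu f,\qquad \varpi=sP_\mu y. \tag{9}$$

Thus $\Omega=s\mu$ is an eigenvalue exactly when $A+M_{\mu,s}$ has a kernel, where

$$M_{\mu,s}=M+s(wP_\mu+P_\mu w)-s^2P_\mu R^{-1}P_\mu .$$

We use this operator and (9) at $\mu=0$ as well. After conjugation by $e^{i\mu x}$, it is a holomorphic family in $(\mu,s)$, including at $\mu=0$. Since $M_{\mu,s}^*=M_{\mu,\bar s}$, the spectrum at fixed $\mu$ is symmetric under $\Omega\mapsto\bar\Omega$.

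For real $s$, let $a_1(\mu,s)\ge a_2(\mu,s)\ge\cdots$ be the eigenvalues of $-M_{\mu,s}$. They are continuous. Reading stability from such eigenvalue graphs is in the spirit of [11]. The oscillation theorem for Hill's equation [12] gives

$$a_1(\mu,0)\ge A_+=a_1(\mu_B,0),\qquad a_2(\mu,0)\le A_-=a_2(\mu_B,0),\qquad A_->a_2(0,0). \tag{10}$$

Differentiating (3) in $x$ and in $b$ gives the first two of the following identities, where $\dot\gamma=d\gamma/db$. The third is immediate.

$$MR'=-k^2R',\qquad M1=\tfrac12k^2-\dot\gamma w,\qquad MR=-\gamma w. \tag{11}$$

Finally, let $T$ be the monodromy matrix of (8) in the variables $(f,f',j,\varpi)$, and put $D(\Omega,\mu)=\det(T-e^{i\mu L})$. The last two rows of $T-e^{i\mu L}$ vanish at $\Omega=\mu=0$. To first order they are $iL(\Omega\langle f\rangle-\mu j)$ and $iL(\Omega\langle y\rangle-\mu\varpi)$. Hence, for every $A$,

$$D(s\mu,\mu)=\mu^2d(s)+O(\mu^3). \tag{12}$$

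The polynomial $d$ has degree at most two, and it vanishes exactly when $A+M_{0,s}$ has a kernel. Suppose that it has exactly two distinct roots $s_\pm$. Then the eigenvalues near the origin are $\Omega=s_\pm\mu+O(\mu^2)$. By the symmetry $\Omega\mapsto\bar\Omega$, MI occurs precisely when $s_\pm$ are nonreal.

### B. Simplicity of eigenvalues

For $k>0$, put $r_1=k\sqrt b$, $r_2=k\sqrt{1+b}$ and $r_3=\sqrt{1+k^2b}$, so that $0<r_1<r_2<r_3$. With $R_*=b+k^{-2}$, define

$$\sigma=k\sqrt{R_*}-\frac{\gamma}{R_*}=r_3-\frac{r_1r_2}{r_3}>0.$$

**Lemma 1.** *Let $0<k<1$, $A\ge k^2$, $0\le\mu\le\mu_B$ and $-\sigma\le s\le\sigma$. Then $\dim\ker(A+M_{\mu,s})\le1$.*

*Proof.* Let $k'=\sqrt{1-k^2}$ and $K'=K(k')$. In the strip $0\le\mathrm{Im}\,x\le K'$, the poles of $R$ are the points $iK'+L\mathbb Z$. On the upper edge $R$ is real:

$$R(z+iK')=b+(k\,\mathrm{sn}\,z)^{-2}\ge R_*\qquad(z\in\mathbb R).$$

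*Continuation.* The functions $\varphi$ and $\bar\varphi$ lie in the kernel of $h$, so they continue holomorphically to the strip minus these poles. The same then holds for all solutions of (4). Therefore, for $\Omega\ne0$, every solution of (8) has $f$ and $j$ holomorphic there. Moreover, $y=\vartheta'$ is meromorphic, with zero residues at the zeros of $R$. These properties persist for $\Omega=0$: let $\Omega\to0$ with fixed Cauchy data, and use uniform convergence on loops around the zeros of $R$.

*The pole.* Put $z=x-iK'$ and $F=(f,\ zR(f/R)',\ j,\ \varpi)^T$. Since $z^2R\to k^{-2}$, system (8) takes the form $zF'=G(z)F$, where $G$ is holomorphic near $0$ and

$$G(0)=\begin{pmatrix}-2&1&0&0\\4A/k^2&1&0&-4/k^2\\0&0&0&0\\0&0&0&0\end{pmatrix}.$$

This matrix has a semisimple double eigenvalue $0$. Its other eigenvalues solve $(\nu+2)(\nu-1)=4A/k^2$, so one exceeds $1$ and the other is below $-2$. By Frobenius theory, the solutions with a finite limit as $z\to0$ in $\mathrm{Im}\,z\le0$ form a space of dimension three. For these solutions a logarithm can occur only with a positive power of $z$.

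Suppose the kernel has dimension at least two. Then it contains a nonzero element of this three-dimensional space. By quasi-periodicity, this solution has a finite limit at every pole. Its components $f,j,\varpi$ are therefore continuous and quasi-periodic on the upper edge.

The relations (9) hold on that edge too. For $\mu>0$ they follow from (8) by taking Fourier coefficients. For $\mu=0$, $j$ and $\varpi$ are constants, and Cauchy's theorem shows that $\langle f\rangle$ and $\langle y\rangle$ are the same on both edges.

*Energy on the upper edge.* Multiply the first equation of (8) by $\bar f$ and integrate between consecutive poles. The boundary term $(f/R)'\bar f$ is $O(z)$ and drops out. By (9), $\langle\varpi\bar f\rangle=\langle y\bar j\rangle$. With all means taken on the upper edge, we find

$$A\langle|f|^2\rangle+\frac14\Big\langle R\,\Big|\Big(\frac fR\Big)'\Big|^2\Big\rangle=\Big\langle\frac1R\Big|sP_\mu f-\frac{\gamma f}R\Big|^2\Big\rangle\le\frac{(|s|+\gamma/R_*)^2}{R_*}\langle|f|^2\rangle\le k^2\langle|f|^2\rangle .$$

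Since $A\ge k^2$, the function $f/R$ is constant between the poles. But $f$ is bounded and $R$ is not. Hence $f\equiv0$, a contradiction. ∎

### C. The integrable wave as a barrier

**Lemma 2.** *Let $0<k<1$. Then $a_2(0,s)=k^2$ for $|s|\le\sigma$. There are also continuous functions $\ell_\pm$ on $[0,\mu_B]$ such that*

$$-\sigma<\ell_-<0<\ell_+<\sigma,\qquad a_2(\mu,\ell_\pm(\mu))=k^2.$$

*Proof. Step 1: the segment $\mu=0$.* We have $\langle R'\rangle=\langle wR'\rangle=0$, so (11) shows that $k^2$ is an eigenvalue of $-M_{0,s}$ for every $s$. By Lemma 1 it is simple for $|s|\le\sigma$. Its position in the list $a_1,a_2,\dots$ is therefore independent of such $s$, and of $b$.

Take $s=0$, $A=k^2$ and let $b\to\infty$. The potential in (6) converges uniformly to $12k^2\mathrm{sn}^2-4(1+k^2)$. The Lamé operator $-\partial_x^2+12k^2\mathrm{sn}^2$ has the eigenfunction $\mathrm{sn}\,\mathrm{cn}\,\mathrm{dn}$, with eigenvalue $4(1+k^2)$. It has two more of the form $(\mathrm{sn}^2+\text{const})\,\mathrm{dn}$, with eigenvalues $2+5k^2\pm2\sqrt{1-k^2+4k^4}$. Each has at most two zeros per period, so these are the three lowest periodic eigenfunctions. The value $4(1+k^2)$ lies strictly between the other two. Hence $k^2=a_2(0,s)$.

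*Step 2: the spectrum at $V_0=0$.* We use the squared eigenfunctions of [7]. Let $A=k^2$, $\phi=k\varphi$ and $\rho=|\phi|^2$. Then $2\omega=r_1^2+r_2^2+r_3^2$ and $c=r_1r_2r_3$. For real $\xi$, set

$$X=\begin{pmatrix}-i\xi/2&\phi\\ \bar\phi&i\xi/2\end{pmatrix},\quad W=\begin{pmatrix}-i\alpha&\beta\\ \bar\beta&i\alpha\end{pmatrix},\quad \alpha=\frac{\xi^2}2+\rho-\omega,\quad \beta=\xi\phi+i\phi'.$$

The profile equation gives $W'=[X,W]$, so $\det W$ is independent of $x$. Evaluating it at $x=0$ gives $Q(\xi)=\frac14\prod_l(\xi-\xi_l)$, with the increasing roots

$$\xi_1=-r_1-r_2-r_3,\quad \xi_2=r_1+r_2-r_3,\quad \xi_3=r_1-r_2+r_3,\quad \xi_4=-r_1+r_2+r_3 .$$

Let $\Omega$ be real with $\Omega^2=Q(\xi)$. Up to a factor, there is one solution of $\chi'=X\chi$ with $W\chi=-i\Omega\chi$. Substitution shows that $(u,v)=(\chi_1^2,\chi_2^2)$ solves (4), with $kf=(\chi_1\chi_2)'$.

The quantity $N=|\chi_1|^2-|\chi_2|^2$ is constant in $x$, and the equation $W\chi=-i\Omega\chi$ gives

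$$\alpha N=\Omega|\chi|^2. \tag{13}$$

Let $\Sigma=\mathrm{diag}(1,-1)$. By uniqueness, $\chi(x+L)=e^{i\mu L/2}e^{i\theta(L)\Sigma/2}\chi(x)$ for some $\mu$, which is the Floquet exponent of $(u,v)$. It is real because $N\neq0$ for $\Omega\ne0$. At $\xi=\xi_l$ we may take $\chi_2=\bar\chi_1$. Then $\chi_1\chi_2>0$, so $e^{i\mu L}=1$.

Put $\xi_0=\sqrt{2\omega-2\langle\rho\rangle}$. Integrating $(\chi^*\Sigma\,\partial_\xi\chi)'=-\frac i2|\chi|^2$ over a period and using (13), we obtain

$$\frac{d\mu}{d\xi}=\frac{\xi_0^2-\xi^2}{2\Omega},\qquad \frac{d\Omega}{d\mu}=\frac{Q'(\xi)}{\xi_0^2-\xi^2}=-\xi+\frac{c/\xi_0-\langle\rho\rangle}{\xi_0-\xi}+\frac{c/\xi_0+\langle\rho\rangle}{\xi_0+\xi}. \tag{14}$$

*Step 3: the group velocity.* Let $C=\langle\mathrm{cn}^2\rangle$, so that $\langle\rho\rangle=r_2^2-C(r_2^2-r_1^2)$. The identity $\mathrm{sn}^2(x+K)=\mathrm{cn}^2x/\mathrm{dn}^2x$ gives $C\le\frac12$. The identity $\mathrm{dn}(x)\,\mathrm{dn}(x+K)=k'$ gives $\langle\mathrm{dn}^2\rangle\ge k'$, and so $C\ge k'/(1+k')$. Define the positive numbers

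$$\begin{aligned}d_1&=r_3+r_2-C(r_2-r_1),& d_2&=r_3-r_2+C(r_2-r_1),\\ d_3&=r_3-r_2+C(r_2+r_1),& d_4&=r_3+r_2-C(r_2+r_1).\end{aligned}$$

The four values of $\frac12(\xi_0^2-\xi_l^2)$ are $-(r_2+r_1)d_1$, $(r_2+r_1)d_2$, $(r_2-r_1)d_3$ and $-(r_2-r_1)d_4$. It follows that

$$\xi_1<-\xi_0<\xi_2<\xi_3<\xi_0<\xi_4. \tag{15}$$

The values of $d\Omega/d\mu$ at the $\xi_l$ are the Whitham velocities

$$s_1=\frac{(r_3+r_1)(r_3+r_2)}{d_1},\qquad s_2=\frac{(r_3-r_1)(r_3-r_2)}{d_2},$$

$$s_3=-\frac{(r_3+r_1)(r_3-r_2)}{d_3},\qquad s_4=-\frac{(r_3-r_1)(r_3+r_2)}{d_4}.$$

We claim that

$$s_4<-\sigma<s_3<0<s_2<\sigma<s_1. \tag{16}$$

Indeed, $s_2<r_3-r_1<\sigma<r_3+r_1<s_1$. Each of $s_4<-\sigma$ and $-\sigma<s_3$ rearranges to

$$C(r_1+r_2)(r_3^2-r_1r_2)>r_1k'^2.$$

This holds because $r_1+r_2>2r_1$, $\ r_3^2-r_1r_2\ge(1+k'^2)/2$ and $C\ge k'^2/(1+k'^2)$.

Next, $\langle\rho\rangle$ lies in $[(r_1^2+r_2^2)/2,\ r_2^2]$. The cubic $t^2(2\omega-2t)$ is at least $c^2$ at both ends of this interval, and it has no local minimum for $t>0$. Hence

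$$c\le\langle\rho\rangle\,\xi_0. \tag{17}$$

By (14), (15) and (17), $d\Omega/d\mu$ decreases from $s_2$ to $s_3$ on $[\xi_2,\xi_3]$. Its modulus is therefore below $\sigma$ there.

*Step 4: the curves.* Take $\Omega>0$ on $(\xi_2,\xi_3)$. Then $\mu$ increases from $0$ to a positive multiple $\mu_1$ of $2\pi/L$. Define

$$\ell_+(\mu)=\Omega(\mu)/\mu,\qquad \ell_-(\mu)=-\Omega(\mu_1-\mu)/\mu,$$

with $\ell_+(0)=s_2$ and $\ell_-(0)=s_3$. Step 3 gives the required bounds. By the symmetry $(\mu,\Omega)\mapsto(-\mu,-\Omega)$, the number $k^2$ is an eigenvalue of $-M_{\mu,s}$ along both curves. It is simple by Lemma 1, so it keeps the position it has at $\mu=0$. ∎

## IV. Instability Results

For $\mu=0$ and $\mu=\mu_B$, system (7) is real. We use the following case of the Hamiltonian-Krein index theorem [13]. Suppose that $\mathcal H$, restricted to the symplectic complement of its kernel, is nondegenerate modulo that kernel and has exactly one negative direction. Then there is exactly one unstable eigenvalue $\lambda$, and it is real.

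### A. Instability up to the period-doubling threshold

Let $k>0$ and

$$\mathcal O=\{(\mu,s):0\le\mu\le\mu_B,\ \ell_-(\mu)\le s\le\ell_+(\mu)\}.$$

Lemmas 1 and 2 give two properties:

* **(P1)** $a_2(0,0)=k^2$, and $a_2\le k^2$ on the three sides $\mu=0$ and $s=\ell_\pm(\mu)$.
* **(P2)** At all other points of $\mathcal O$, every eigenvalue $a_n>k^2$ is simple.

Together with (10), these imply $k^2<A_-<A_+$.

If $A_-<A<A_+$, then $A+M$ is invertible on antiperiodic functions and has one negative eigenvalue. The same holds for $\mathcal H$. The index theorem gives a real unstable eigenvalue with $\mu=\mu_B$.

Now let $k^2<A\le A_-$. The set $\{a_2\ge A\}\cap\mathcal O$ is compact and contains $(\mu_B,0)$. By (P1) it misses the three sides. Choose a point $(\mu_*,s_*)$ of this set with the least $\mu$. Then $\mu_*>0$ and $a_2(\mu_*,s_*)=A$. Moreover, $a_2<A$ at all nearby real points with $\mu<\mu_*$.

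By (P2), $a_2$ extends holomorphically to a complex neighborhood of $(\mu_*,s_*)$. The function $a_2(\mu_*,\cdot)-A$ is not identically zero, because (4) has discrete spectrum at fixed $\mu$. By Hurwitz's theorem, $a_2(\mu,\cdot)-A$ has a zero $s$ near $s_*$ for each $\mu$ slightly below $\mu_*$.

This zero cannot be real. Its conjugate is also a zero, so we may assume $\mathrm{Im}\,s>0$. Then $\lambda=-i\mu s$ is an eigenvalue with $\mathrm{Re}\,\lambda=\mu\,\mathrm{Im}\,s>0$. This proves the instability in Theorem 1 for $k>0$.

### B. The standing light wave $(k=0)$

It suffices to verify (P1) and (P2) with $\ell_\pm=\pm(1-\mu/2)$ and $\mu_B=1$. Here

$$\varphi=\varphi_+e^{ix}+\varphi_-e^{-ix},\qquad \varphi_\pm=\tfrac12\big(\sqrt b\pm\sqrt{1+b}\big).$$

The functions $u,v$ have frequencies $p\in\mu+1+2\mathbb Z$, on which $h$ acts by $e_p=(p^2-1)/2$.

Let $\mu=0$. Then $h\ge0$. Minimizing $\mathcal H$ over periodic $\vartheta$ gives $A\langle|f|^2\rangle+m_*[f]$, and taking $A=0$ shows that $m_*\ge0$. The form of $M_{0,s}$ is

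$$m_*[f]-J\,\big|s\langle f\rangle-\langle wf\rangle/J\big|^2,$$

so $a_2(0,s)\le0$. Since $MR'=0$ and $R'$ changes sign, $a_2(0,0)=0$. Since $m_*[R']=0$, we also get $A_1=A_2=0$.

Let $\mu>0$. Minimizing $\mathcal H-s\mu\mathcal N$ over $\vartheta$ gives the form of $A+M_{\mu,s}$. At $A=0$, the form $\mathcal H-\Omega\mathcal N$ is diagonal, with entries $e_p\mp\Omega$. The only negative $e_p$ is $e_{\mu-1}=-\mu(1-\mu/2)$, and all the others exceed its modulus. On $s=\ell_\pm$ exactly one entry is negative, so $a_2\le0$. This proves (P1).

For $|s|<1-\mu/2$, the operators $h\mp\Omega$ are invertible, and (4) reduces to

$$f+A\big[\bar\varphi(h-\Omega)^{-1}\varphi+\varphi(h+\Omega)^{-1}\bar\varphi\big]f=0.$$

In Fourier space this is a symmetric three-term recurrence. The coefficient linking the frequencies $p\pm1$ is $-Ae_p/[2(e_p^2-\Omega^2)]$, which is bounded and never zero. The Wronskian of two square-summable solutions is constant and tends to zero, so the solutions are proportional. This is Ince's argument for the Mathieu equation [12], and it proves (P2).

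### C. The high-frequency instability

Let $k>0$. At $V_0=0$ and small real $\Omega\ne0$, each root $\xi_l$ gives a Floquet solution with exponent $\mu_l(\Omega)=\Omega/s_l+O(\Omega^2)$. The four exponents are distinct by (16), so $D=\prod_l(e^{i\mu_l(\Omega)L}-e^{i\mu L})$. Since (12) holds for every $A$,

$$D=D_4(\Omega,\mu)+V_0D_2(\Omega,\mu)+O\big((|\Omega|+|\mu|+|V_0|^{1/2})^5\big). \tag{18}$$

Here $D_4=L^4\prod_l(\Omega/s_l-\mu)$, and $D_2$ is a homogeneous quadratic.

To find $D_2$, fix a small $\mu>0$ and differentiate (4) at the simple eigenvalue $\Omega\approx s_l\mu$. This gives $\partial\Omega/\partial V_0=\langle|f|^2\rangle/\mathcal N$. By (13), we may normalize $|\chi|^2=|\alpha|$, and then $\mathcal N=\Omega\langle\alpha\rangle$. As $\mu\to0$, the product $\chi_1\chi_2$ tends to $\alpha/2$ up to a constant phase, so $|f|\to k|R'|/2$. Thus

$$\mu\,\frac{\partial\Omega}{\partial V_0}\to\epsilon_l:=\frac{\kappa}{s_l(\xi_l^2-\xi_0^2)},\qquad \kappa=\tfrac12k^2\langle R'^2\rangle>0 .$$

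Comparing this with (18) yields

$$Y(s):=-\frac{D_2(s,1)}{D_4(s,1)}=\sum_{l=1}^4\frac{\epsilon_l}{s-s_l}.$$

By (15) and (16), $\epsilon_1,\epsilon_3>0$ and $\epsilon_2,\epsilon_4<0$. As $s\to\infty$, $s^2Y(s)$ tends to

$$\Gamma=\sum_l\epsilon_ls_l=-\frac{\kappa}{2\xi_0}\Big[\frac{Q'(\xi_0)}{Q(\xi_0)}-\frac{Q'(-\xi_0)}{Q(-\xi_0)}\Big]<0 .$$

The sign follows from $Q(\pm\xi_0)<0$, from $Q'(\pm\xi_0)=2(c\mp\langle\rho\rangle\xi_0)$, and from (17).

So $Y$ is negative near infinity, while $Y\to+\infty$ as $s\downarrow s_1$ and as $s\uparrow s_4$. Since $Y$ has at most two zeros, one lies in $(s_1,\infty)$ and the other in $(-\infty,s_4)$. In (12) we have $d(s)=V_0D_2(s,1)+O(V_0^2)$. For small $V_0\ne0$ its roots are therefore distinct, and they are real by symmetry. There is no MI.

Now put $\mu=\hat\mu|V_0|^{1/2}$ and $\Omega=s\mu$, and let $V_0\uparrow0$. The equation $V_0^{-2}D=0$ converges to the quartic equation equivalent to

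$$\hat\mu^2=-Y(s).$$

On each of the intervals $(s_2,s_1)$ and $(s_4,s_3)$, the function $-Y$ has no zero and tends to $+\infty$ at both ends. It therefore has a positive minimum, attained at some $s\neq0$. Each minimum is a collision of nonzero imaginary eigenvalues $\lambda$ of the limit problem, in agreement with the two bubbles seen in [8].

If $\hat\mu^2$ is slightly below such a minimum, the limit equation has a conjugate pair of nonreal roots near the minimizer. Hurwitz's theorem carries these roots over to (18). This proves Theorem 3.

At $\mu=0$, (18) also gives two eigenvalues with

$$\lambda^2=-\Gamma V_0+o(V_0). \tag{19}$$

Hence the wave is co-periodically unstable for small $V_0>0$.

### D. From MI to the isola instability

Let $A>k^2$. Add $A\langle|f|^2\rangle$ to each of the three forms in (5). By (P1) and $m_*\ge m$, each resulting form has at most one nonpositive eigenvalue. The lowest eigenvalues are $A-A_1$, $A-A_2$ and $A-A_3$. Clearly $A_1\le\min(A_2,A_3)$.

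*Proof of (a).* Minimizing $\mathcal H$ over periodic $\vartheta$ gives $A\langle|f|^2\rangle+m_*[f]$. If $A<A_1$, the kernel of $\mathcal H$ is spanned by $(f,\vartheta)=(0,1)$. Its symplectic complement is $\{\langle f\rangle=0\}$, and the index theorem applies.

If $A\ge A_1$, then $\mathcal H\ge0$ on $\{\langle f\rangle=0\}$. An unstable eigenfunction would lie in this space and have $\mathcal H=0$, so it would be a constrained minimizer. Then $j$ and $(A+M)f+wj$ would be constant. By (7), $f=0$ and $\vartheta$ is constant. Hence $j=0$ and then $\vartheta=0$, which is impossible.

Combining (a) with (19) gives $A_1>k^2$ for $k>0$.

*The long-wave velocities.* We now derive the hydrodynamic criterion of [4] in a form whose signs can be read off. For real periodic $f$ and $p\in\mathbb R$, let

$$\mathcal E[f,p]=A\langle f^2\rangle+m[f]+Jj^2,\qquad j=(\langle wf\rangle+p)/J .$$

A pair $(f,p)$ is $\mathcal E$-orthogonal to $Z=\{\langle f\rangle=p=0\}$ exactly when $(A+M)f+wj$ is a constant $\varpi$. In that case

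$$\mathcal E\big((f,p),(f_1,p_1)\big)=\varpi\langle f_1\rangle+jp_1. \tag{20}$$

For $A\ne A_1$, the form $\mathcal E$ is nondegenerate on $Z$. Such pairs are then parametrized by $(\langle f\rangle,p)$, and

$$\varpi=E_{11}\langle f\rangle+E_{12}p,\qquad j=E_{12}\langle f\rangle+E_{22}p$$

with real coefficients. At $\mu=0$, the relations (9) read $j=s\langle f\rangle$ and $\varpi=sp$. The roots of $d$ therefore solve

$$(s-E_{12})^2=E_{11}E_{22}.$$

On $\{p=0\}$, the form $\mathcal E$ is $A+m_*$, and it splits as $\mathcal E|_Z\oplus E_{11}$. On $\{\langle f\rangle=0\}$, it is $A+m$ plus an independent square, and it splits as $\mathcal E|_Z\oplus E_{22}$. We count negative directions.

* If $A<A_1$, the single nonpositive direction is already in $Z$. So $E_{11}>0$ and $E_{22}>0$.
* If $A>A_1$, then $E_{11}$ has the sign of $A-A_2$, and $E_{22}$ has the sign of $A-A_3$.

This proves (b), once the thresholds are ordered.

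*Ordering of the thresholds.* Put $p_0=\dot\gamma J-\langle w\rangle$. By (11), the pair $(1,p_0)$ satisfies (20), with $j=\dot\gamma$ and $\varpi=A+k^2/2$. The symmetry $\langle MR\rangle=\langle R\,M1\rangle$ gives $p_0=k^2\langle R\rangle/(2\gamma)$.

Suppose that $k>0$ and $A_1=A_2$, and let $A$ be this value. A minimizer $f$ for $A_1$ has mean zero, and $(f,0)$ satisfies (20) with $\varpi=0$. Pairing it with $(1,p_0)$ in both orders gives $jp_0=0$, so $j=0$. Then $-Mf=Af$ with $A>a_2(0,0)$. Thus $f$ is the periodic ground state and has one sign, contradicting $\langle f\rangle=0$. So $A_1<A_2$.

Next let $\tau=\langle R\rangle\dot\gamma/\gamma-1$. It is positive, because $\langle R\rangle\ge b+\frac12$ and $\dot\gamma/\gamma\ge(b+\frac12)/(b^2+b)$. For $g=R-\langle R\rangle$, the identities (11) give $m[g]=\tau\langle\gamma^2g/R^2\rangle$. Multiplying (3) by $g$ and integrating by parts gives

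$$\Big\langle\frac{\gamma^2g}{R^2}\Big\rangle+2k^2\langle g^2\rangle=-\Big\langle\big((\sqrt R)'\big)^2\Big(1+\frac{\langle R\rangle}R\Big)\Big\rangle<0 .$$

Hence $A_3>2k^2\tau$. Write $f=\langle f\rangle+f_0$. By (20),

$$\mathcal E[f,0]=\big(A-\tfrac12k^2\tau\big)\langle f\rangle^2+\mathcal E\big[f_0,-p_0\langle f\rangle\big].$$

At $A=A_3$, the first coefficient is positive and the last term is nonnegative. So $A_2\le A_3$. Equality would force a minimizer for $A_2$ to have mean zero, giving $A_1=A_2$, which is excluded for $k>0$. For $k=0$ we already have $A_2=0<A_3$.

Finally, a real minimizer $f$ for $A_3$ vanishes at some point $x_0$. Its restriction to $[x_0,x_0+L]$ is an antiperiodic test function, so $A_3\le A_+$. Equality would make it an antiperiodic eigenfunction. Since $f'$ is also periodic, this would give $f(x_0)=f'(x_0)=0$, and so $f\equiv0$. Thus $A_3<A_+$.

*Proof of (c).* The real eigenvalue was found in Sec. IV A. By (10), $\lambda=0$ is not an eigenvalue for any $\mu\in(0,\mu_B]$. By (b), there are no unstable eigenvalues near $(\lambda,\mu)=(0,0)$. Compactness in $\mu$ completes the proof.

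*Proof of (d).* Fix $A>k^2$ and let $b\to0$. Then $\varphi\to i\,\mathrm{sn}$ uniformly on a period, and $e^{i\theta(L)}\to-1$. On perturbations with $v=\bar u$, the form $\mathcal H/2$ converges to that of $h$ on $\mathrm{Re}\,u$ plus that of $h+2A\,\mathrm{sn}^2$ on $\mathrm{Im}\,u$. Choose $A$ so large that the second operator is positive.

For $\mu=\mu_B$, the limiting $u$ is periodic. There $h$ has exactly one nonpositive eigenvalue, namely $-\frac12$, with eigenfunction $\mathrm{dn}$. So $A_-<A<A_+$ for small $b$.

For $\mu=0$, the limiting test function $u=\mathrm{cn}$ has $f=0$ and $\mathcal H<0$. For small $b$, replace it by $e^{i\delta x}\mathrm{cn}+t\varphi$. Small real $\delta$ and $t$ restore the boundary condition and $\langle f\rangle=0$. So $A<A_1$, and Theorem 2 is proved.

### E. Sharpness of the threshold

It remains to exclude instability for $A\ge A_+$. Since $A_+>A_2$, the form $\mathcal H$ is then nonnegative on both periodic and antiperiodic pairs $(f,\vartheta)$.

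An unstable eigenfunction has $\mathcal N=0$, so $\mathrm{Im}(f\bar\vartheta)$ vanishes at some $x_0$. After multiplication by a constant, the values of $(f,\vartheta)$ at $x_0$ and $x_0+L$ are $e^{-i\mu L/2}$ and $e^{i\mu L/2}$ times one real vector. On $[x_0,x_0+L]$, the real part therefore has periodic boundary values, and the imaginary part has antiperiodic ones.

Their energies are nonnegative and add up to $\mathcal H=0$. Both parts are thus minimizers, so the right-hand sides of (7) vanish on the interval. This contradicts $\Omega\ne0$ and completes the proof of Theorem 1.

## V. Conclusions & Future Challenges

For $V_0>0$, the spectral stability of the nontrivial phase elliptic solutions is decided by one eigenvalue of the Hill operator (6). Fix $b$ and $k>0$, and increase $A$ from $k^2$. The wave is first co-periodically unstable. It then loses that instability, later gains and loses MI, and finally stabilizes at the period-doubling threshold. It is unstable at every stage before that. For a standing light wave the classification covers both signs of $V_0$, and co-periodic instability never occurs.

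For $k>0$ and $V_0<0$ our results are partial. Theorem 3 gives instability near $V_0=0$ for every $(k,b)$, but we do not decide the rest of the interval $-k^2<V_0<0$. The energy estimate of Lemma 1 weakens there. It also does not apply to the second family of [5], with $V_0<-k^2$, whose continued density is negative. These two ranges, and the nonlinear evolution simulated in [8], are natural subjects for further work.
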